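\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lt}{lt}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fF}{\mathfrak F}

\begin{document}

\title[The Fock module tensored with its dual]
{The Fock module tensored with its dual: a direct proof of Serganova's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\fsl(\infty)$ be the Lie algebra of finitely supported complex
$\mathbb Z\times\mathbb Z$ matrices of trace zero. Its natural module
$\mathbb V$ and the restricted dual $\mathbb V^\vee$ have dual bases
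$\{u_i\}_{i\in\mathbb Z}$ and $\{v_i\}_{i\in\mathbb Z}$, on which the matrix
units act by
$$E_{i,j}u_k=\delta_{j,k}u_i,\qquad E_{i,j}v_k=-\delta_{i,k}v_j.$$
To match the conventions of \cite{S} we also put $w_i:=(-1)^iv_i$.

Fix an integer $t$. The Fock module $\fF$ and its shifted dual $\fF_t^\vee$
have as bases the semi-infinite wedges
$$u_{i_1}\wedge u_{i_2}\wedge\cdots\qquad\text{and}\qquad
w_{j_1}\wedge w_{j_2}\wedge\cdots$$
respectively, where the indices strictly decrease, and $i_k=-k$, $j_k=t-k$ for
$k\gg0$. The generators $E_{i,j}$, $i\neq j$, of $\fsl(\infty)$ act on these
wedges by the Leibniz rule.

For $m,n\geq0$ write $\Lambda^{m,n}:=\Lambda^m\mathbb V^\vee\otimes
\Lambda^n\mathbb V$, and let $S_{m,n}$ be the kernel of the contraction
$c:\Lambda^{m,n}\to\Lambda^{m-1,n-1}$; the target is zero if $mn=0$. This note
gives a short elementary proof of the following result of Serganova,
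\cite[Theorem 1.1]{S}.

\begin{theorem}\label{main}
Let $\fR:=\fF_t^\vee\otimes\fF$. For $k\geq 0$ set
$$(m_k,n_k):=\begin{cases}(k+t,\,k)&\text{if } t\geq0,\\
(k,\,k-t)&\text{if } t<0.\end{cases}$$
\begin{enumerate}
\item There is an infinite strictly decreasing chain of
$\fsl(\infty)$-submodules $\fR=\fR^0\supset\fR^1\supset\cdots$ with
$\bigcap_k\fR^k=0$ and $\fR^k/\fR^{k+1}\simeq S_{m_k,n_k}$.
\item The $\fR^k$ are the only non-zero submodules of $\fR$.
\end{enumerate}
\end{theorem}

In \cite{S} part (1) is obtained by categorification. The module $\fR$ is
identified, following \cite{E}, with the complexified Grothendieck group of the
abelian envelope \cite{EHS} of the Deligne category $\operatorname{Rep}GL_t$.
The filtration comes from Duflo--Serganova functors to
$\operatorname{Rep}GL(m|n)$, and its layers are found with the help of
\cite{B,CW,HPS}. For part (2), $\fR$ is presented as a direct limit of mixed
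exterior powers, whose socle filtrations were computed by Penkov and Styrkas
\cite{PS}. More recently Penkov and Zadunaisky \cite[Theorem A]{PZ} determined
the simple constituents and their linkage for a much larger class of tensor
products, which includes $\fR$. They do so by analysing the transition maps
between Pieri decompositions in finite rank.

Our proof starts from Serganova's direct limit, \cite[Remark 4.6]{S}. Its
transition maps multiply by $v_pu_p$ for a new index $p$, and the Leibniz rule
shows that this does not change the last non-zero term of the sequence
$a,\ ca,\ c^2a/2!,\dots$. So every non-zero vector of $\fR$ has a well-defined
leading term, which lies in some $S_{m_k,n_k}$. The number $k$ defines the
filtration, and the leading term is the isomorphism in (1). For the top layer
$k=0$ this map already appears in \cite[Section 5]{S}, where it is constructed
after the theorem has been proved. Part (2) is then reduced to mixed exterior
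powers, as it is in \cite{S}. We prove what we need about these modules in
Section~\ref{mixed}. The only fact we take from representation theory is that
the non-zero exterior powers of $(\mathbb C^N)^*$ are simple
$\fsl(N)$-modules.

\section{The modules $\Lambda^{m,n}$ and the contraction}\label{mixed}

\subsection{The Grassmann algebra}
The map $y\otimes z\mapsto yz$ identifies $\bigoplus_{m,n}\Lambda^{m,n}$ with
the Grassmann algebra on the generators $v_i,u_i$. In terms of the odd left
derivations $\partial_{u_i},\partial_{v_i}$ we have
$$E_{i,j}=u_i\partial_{u_j}-v_j\partial_{v_i},\qquad
c=\sum_{i\in\mathbb Z}\partial_{u_i}\partial_{v_i}.$$
The second formula fixes a normalization of $c$, which does not affect
$S_{m,n}$. The operator $c$ commutes with all $\partial_{u_i},\partial_{v_i}$,
while $[c,u_i]=-\partial_{v_i}$ and $[c,v_j]=\partial_{u_j}$. Hence
$[c,E_{i,j}]=-\partial_{v_i}\partial_{u_j}-\partial_{u_j}\partial_{v_i}=0$.

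For $I\subset\mathbb Z$ let $\Lambda^{m,n}(I)\subset\Lambda^{m,n}$ be the span
of the monomials with all indices in $I$, and let
$S_{m,n}(I):=S_{m,n}\cap\Lambda^{m,n}(I)$. Both are modules over the Lie
algebra $\fsl(I)$ generated by the $E_{i,j}$ with $i,j\in I$, $i\neq j$.

\subsection{Submodules}
Let $J\subset\mathbb Z$ be infinite. The next two statements are known: they
follow from \cite[Theorems 2.1--2.3]{PS}. We prove them by the classical device
of polarization and restitution, that is, by moving a tensor to unused indices
and back. For a related argument with tensor modules see
\cite[Section 4]{PSe}.

\begin{lemma}\label{socle}
Every non-zero $\fsl(J)$-submodule $M\subset\Lambda^{m,n}(J)$ contains
$S_{m,n}(J)$.
\end{lemma}

\begin{proof}
Fix $0\neq a\in M$. It is enough to show that $S_{m,n}(I)\subset M$ for every
finite $I\subset J$ such that $a\in\Lambda^{m,n}(I)$. Choose distinct
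$p_1,\dots,p_n\in J\setminus I$ and put $z_k:=u_{p_{k+1}}\cdots u_{p_n}$, so
that $z_n=1$. We show by induction on $k=0,\dots,n$ that
$$S_{m,k}(I)\,z_k\subset M.$$

Choose $i_1,\dots,i_n\in I$ with
$y:=\partial_{u_{i_1}}\cdots\partial_{u_{i_n}}a\neq0$. On elements not
involving $v_p$ the operator $E_{p,i}$ acts as $u_p\partial_{u_i}$. Therefore
$$yz_0=\pm E_{p_1,i_1}\cdots E_{p_n,i_n}a\in M.$$
The algebra $\fsl(I)$ kills $z_0$, and $y$ generates the simple
$\fsl(I)$-module $\Lambda^{m,0}(I)=S_{m,0}(I)$. This settles the case $k=0$.

Now let $k\geq1$, $b\in S_{m,k}(I)$ and $p:=p_k$. For $i\in I$ we have
$\partial_{u_i}b\in S_{m,k-1}(I)$, so by induction
$u_p(\partial_{u_i}b)z_k=\pm(\partial_{u_i}b)z_{k-1}\in M$. Hence $M$ contains
\begin{align*}
\sum_{i\in I}E_{i,p}\bigl(u_p(\partial_{u_i}b)z_k\bigr)
&=\sum_{i\in I}\bigl(u_i\partial_{u_i}b
  +v_pu_p\,\partial_{v_i}\partial_{u_i}b\bigr)z_k\\
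&=(kb-v_pu_p\,cb)\,z_k=k\,bz_k.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{kernels}
Let $M\subset\Lambda^{m,n}(J)$ be an $\fsl(J)$-submodule and $d\geq 0$. If
$c^dM\neq0$, then $M$ contains $\Lambda^{m,n}(J)\cap\Ker c^{d+1}$.
\end{corollary}

\begin{proof}
The case $d=0$ is Lemma~\ref{socle}. Let $d\geq1$ and let
$b\in\Lambda^{m,n}(J)$ satisfy $c^{d+1}b=0$. Induction on $d$, applied to the
submodule $cM\subset\Lambda^{m-1,n-1}(J)$, gives $cb\in cM$. Thus
$b\in M+S_{m,n}(J)$, and this sum equals $M$ by Lemma~\ref{socle}.
\end{proof}

\section{The module $\fR$, order and leading terms}

\subsection{The direct limit}
For $s\geq0$ put
$$J_s:=\{i\in\mathbb Z\mid i\geq-n_s\},\qquad A_s:=\Lambda^{m_s,n_s}(J_s).$$
Let $p:=-n_s-1$ be the largest index outside $J_s$, and let $x_s:=v_pu_p$.
Define a linear map $\iota_s:A_s\to\fR$ by
$$\iota_s(yz):=(-1)^s\,(y\wedge w_p\wedge w_{p-1}\wedge\cdots)\otimes
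(z\wedge u_p\wedge u_{p-1}\wedge\cdots),$$
where $y\in\Lambda^{m_s,0}(J_s)$ and $z\in\Lambda^{0,n_s}(J_s)$. The first
factor lies in $\fF_t^\vee$ because $m_s=n_s+t$.

\begin{lemma}\label{limit}
The map $\iota_s$ is an injective homomorphism of $\fsl(J_s)$-modules, and
$\iota_s(a)=\iota_{s+1}(x_sa)$ for all $a\in A_s$. The module $\fR$ is the
increasing union of the subspaces $\iota_s(A_s)$.
\end{lemma}

\begin{proof}
Up to sign, $\iota_s$ takes the monomial basis of $A_s$ to distinct basis
vectors of $\fR$, and each basis vector of $\fR$ arises in this way for large
$s$. The generators of $\fsl(J_s)$ kill $u_i$ and $w_i$ for $i\leq p$, so they
commute with $\iota_s$. Finally, since $n_s+p=-1$,
$$x_syz=(-1)^{n_s}(yv_p)(zu_p)=-(yw_p)(zu_p),$$
which gives $\iota_{s+1}(x_syz)=\iota_s(yz)$.
\end{proof}

\subsection{Order and leading term}
Let $0\neq r\in\fR$. Write $r=\iota_s(a)$ and let $d$ be the largest integer
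with $c^da\neq0$. Then $0\leq d\leq\min(m_s,n_s)=s$. Define the \emph{order}
and the \emph{leading term} of $r$ by
$$\ord r:=s-d,\qquad \lt r:=\frac{c^da}{d!}\in S_{m_{s-d},\,n_{s-d}}.$$

\begin{lemma}\label{leading}
Neither $\ord r$ nor $\lt r$ depends on the choice of $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{limit} it is enough to compare $(s,a)$ with $(s+1,x_sa)$. If $b$
involves neither $u_p$ nor $v_p$, then $c(x_sb)=b+x_s\,cb$. Applying this to
$b=a,ca,c^2a,\dots$ we get
\begin{equation}\label{leibniz}
c^{j+1}(x_sa)=(j+1)\,c^ja+x_s\,c^{j+1}a\qquad(j\geq0).
\end{equation}
In particular $c^{d+1}(x_sa)=(d+1)c^da\neq0$ and $c^{d+2}(x_sa)=0$. So $d$ is
replaced by $d+1$, and both $s-d$ and $c^da/d!$ are unchanged.
\end{proof}

\section{Proof of the main theorem}
Put $\ord0:=\infty$ and
$$\fR^k:=\{r\in\fR\mid\ord r\geq k\}.$$
The order of a non-zero vector is a non-negative integer, so $\fR^0=\fR$ and
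$\bigcap_k\fR^k=0$. Define $\varphi_k:\fR^k\to S_{m_k,n_k}$ by
$\varphi_k(r):=\lt r$ if $\ord r=k$, and $\varphi_k(r):=0$ if $\ord r>k$.
By Lemma~\ref{leading}, for every $s\geq k$ we have
\begin{equation}\label{local}
\iota_s^{-1}(\fR^k)=A_s\cap\Ker c^{s-k+1},\qquad
\varphi_k\circ\iota_s=\frac{c^{s-k}}{(s-k)!}\quad\text{on this subspace.}
\end{equation}
Any finitely many elements of $\fR$ and of $\fsl(\infty)$ lie in $\iota_s(A_s)$
and in $\fsl(J_s)$ for large $s$, and both $\iota_s$ and $c$ commute with
$\fsl(J_s)$. Hence \eqref{local} shows that $\fR^k$ is a submodule and that
$\varphi_k$ is a homomorphism of $\fsl(\infty)$-modules. Its kernel is
$\fR^{k+1}$ by definition.

If $a\in A_k$ is a monomial whose $m_k+n_k$ indices are all distinct, then
$ca=0$, so $\varphi_k(\iota_k(a))=a\neq0$. The image of $\varphi_k$ is
therefore a non-zero submodule of $S_{m_k,n_k}$. By Lemma~\ref{socle} with
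$J=\mathbb Z$ it is all of $S_{m_k,n_k}$. This proves Theorem~\ref{main}(1).

For Theorem~\ref{main}(2), let $M\subset\fR$ be a non-zero submodule. Choose
$r\in M$ of the least possible order $k$, so that $M\subset\fR^k$. For every
sufficiently large $s$ we have $r=\iota_s(a)$ with $c^{s-k}a\neq0$.
Corollary~\ref{kernels}, applied to the $\fsl(J_s)$-submodule
$\iota_s^{-1}(M)\subset A_s$, gives
$$\iota_s^{-1}(M)\supset A_s\cap\Ker c^{s-k+1}=\iota_s^{-1}(\fR^k).$$
The subspaces $\iota_s(A_s)$ exhaust $\fR$, so $M=\fR^k$. \qed

\begin{remark}
By (2), the filtration constructed here is the same as the one defined in
\cite{S} through Duflo--Serganova functors. The proof also shows that a
non-zero vector $r$ generates exactly $\fR^{\ord r}$. For example, let $r$ be a
tensor product of two basis wedges. Let $\alpha$ be the number of indices that
occur only in the first wedge, and $\beta$ the number that occur only in the
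second. The computation \eqref{leibniz} removes the pairs $v_iu_i$ one at a
time and gives $\ord r=\min(\alpha,\beta)$.
\end{remark}

\begin{thebibliography}{EHS}

\bibitem[B]{B} J.~Brundan, \emph{Kazhdan--Lusztig polynomials and character
formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc.
\textbf{16} (2003), 185--231.

\bibitem[CW]{CW} J.~Comes and B.~Wilson, \emph{Deligne's category
$\underline{\mathrm{Rep}}(GL_\delta)$ and representations of general linear
supergroups}, arXiv:1108.0652.

\bibitem[E]{E} I.~Entova-Aizenbud, \emph{Categorical actions and multiplicities
in the Deligne category $\underline{\mathrm{Rep}}(GL_t)$}, arXiv:1607.04341.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich and V.~Serganova,
\emph{Deligne categories and the limit of categories $\mathrm{Rep}(GL(m|n))$},
Int. Math. Res. Not. IMRN (2020).

\bibitem[HPS]{HPS} C.~Hoyt, I.~Penkov and V.~Serganova, \emph{Integrable
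$\mathfrak{sl}(\infty)$-modules and category $\mathcal O$ for
$\mathfrak{gl}(m|n)$}, J. Lond. Math. Soc. (2) \textbf{99} (2019).

\bibitem[PSe]{PSe} I.~Penkov and V.~Serganova, \emph{Representation theory of
Mackey Lie algebras and their dense subalgebras}, arXiv:1311.5217.

\bibitem[PS]{PS} I.~Penkov and K.~Styrkas, \emph{Tensor representations of
classical locally finite Lie algebras}, arXiv:0709.1525.

\bibitem[PZ]{PZ} I.~Penkov and P.~Zadunaisky, \emph{The Pieri rule at
infinity}, arXiv:2601.14879.

\bibitem[S]{S} V.~Serganova, \emph{Tensor product of the Fock representation
with its dual and the Deligne category}, arXiv:1908.11509.

\end{thebibliography}

\end{document}
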